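\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rough}{Main Theorem (informal)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nr}[2]{\|#1\|_{X_{#2}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Relaxation to the Ground State in Nonlinear Schr\"odinger / Gross--Pitaevskii Equations;\\ A Short Proof for Systems with Degenerate Neutral Modes}
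\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Gang and Weinstein proved that ground states of nonlinear Schr\"odinger / Gross--Pitaevskii equations with a degenerate neutral mode are asymptotically stable. The mode amplitudes decay like $t^{-1/2}$ and obey a normal form whose damping coefficient is a matrix Fermi Golden Rule. We give a short proof, valid in every dimension $d\ge3$. The only estimate we quote for the linearized flow is weighted $L^2$ decay at a single soliton. The damping is read off directly from Duhamel's formula, and the structure of the normal form follows from symmetry.

\tableofcontents

\section{Introduction}
We consider the nonlinear Schr\"odinger / Gross--Pitaevskii (NLS/GP) equation
\begin{equation}\label{NLS}
i\D_t\psi=-\Delta\psi+V(x)\psi-f(|\psi|^2)\psi,\qquad x\in\R^d,\quad d\ge3,
\end{equation}
which models light in a nonlinear medium and trapped Bose--Einstein condensates. The potential $V$ is localized, and the nonlinearity is at least cubic near $\psi=0$. A \emph{nonlinear ground state}, or \emph{soliton}, is a solution $e^{i\lambda t}\phi^\lambda$ with $\phi^\lambda>0$ and
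\begin{equation}\label{GS}
(-\Delta+V+\lambda)\phi^\lambda-f\big((\phi^\lambda)^2\big)\phi^\lambda=0 .
\end{equation}

\medskip\noindent\emph{Orbital stability:}\ \ Conditions under which a solution stays near the manifold $\{e^{i\gamma}\phi^\lambda\}$ are classical; see \cite{Wei86,GSS}.

\medskip\noindent\emph{Asymptotic stability:}\ \ Convergence to this manifold was first studied in \cite{SW90}. The main obstacle is a \emph{neutral mode}, that is, a localized time-periodic solution of the linearized equation. Such a mode can decay only by nonlinear resonance with the continuous spectrum, at a rate given by a Fermi Golden Rule \cite{Sigal,BP,SW99,TY,BS}. Gang and Weinstein \cite{GW} treated neutral modes of multiplicity $N>1$, which are typical when $V$ has symmetries. Their method was developed further in \cite{GW11,G15}.

A second line of work proves stability in the energy space, for very general discrete spectra \cite{CuMi,Cu11}. It was greatly simplified by the refined profile method of Cuccagna and Maeda \cite{CM}. These energy space results give neither decay rates nor a pointwise error bound in the equation for the mode amplitudes, so they do not contain the theorem of \cite{GW}.

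\medskip\noindent{\bf Results of this paper:}\ \ We give a new proof of the main theorem of \cite{GW}.

\begin{rough}
Suppose the linearization about $\phi^\lambda$ has one neutral frequency $E(\lambda)$, of multiplicity $N$, and that the Fermi Golden Rule matrix $\Gamma$ is positive definite. Then a solution starting near a soliton is the sum of a soliton with convergent frequency $\lambda(t)$, neutral modes with amplitudes $z(t)=O(t^{-1/2})$, and radiation of size $O(t^{-1})$ in $L^\infty$. Moreover
\[
\dot z=-iE(\lambda)z-\Gamma(z,\bar z)z+\Lambda(z,\bar z)z+O(t^{-2+\delta}),\qquad\Lambda^*=-\Lambda,
\]
where $\delta>0$ can be taken as small as we wish.
\end{rough}

The precise statement is Theorem \ref{main}. Remark \ref{compare} compares it with the statement in \cite{GW} and corrects a misprinted exponent there. Three observations shorten the proof.

\medskip\noindent{\bf (1) Slow modulation costs a square root.}\ \ Local decay gives a memory kernel of size $\tau^{-3/2}$, and
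\begin{equation}\label{sqrt}
\int_0^\infty\tau^{-3/2}\min\{1,\mu\tau\}\,d\tau=4\sqrt\mu .
\end{equation}
So a quantity that drifts at a small rate $\mu$ can be frozen inside a Duhamel integral, with relative error $O(\sqrt\mu)$.

We first apply this to the mode amplitudes. The Duhamel integral then becomes the resolvent that defines $\Gamma$. This is the Markov approximation of the theory of open systems (see \cite{Davies}). It replaces the differential equation for the corrected radiation in \cite{GW}, together with the decay estimates for the propagator composed with powers of $(L\pm2iE-0)^{-1}$.

We also apply it to the drift of the soliton's phase, by comparing \emph{free} propagators. This idea is due to Beceanu \cite{Be}, as is the device of modifying the generator on its discrete subspace. It replaces the splitting of the continuous spectrum into two branches used in \cite{BS,GW}.

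\medskip\noindent{\bf (2) One scale of norms.}\ \ We work in the Wiener amalgam spaces $X_p=\ell^p(H^k)$; for earlier uses of such spaces with the Schr\"odinger equation see \cite{GV,CN}. The cubic part of the nonlinearity is then bounded in $X_1$ by $\nr{u}{3}^3$, in every dimension. No separate energy estimate is needed, and no $L^p$ theory for the linearized flow.

\medskip\noindent{\bf (3) The normal form from symmetry.}\ \ As in \cite{GW,CM}, we build polynomial corrections into the ansatz. We solve for all of them at once in the discrete subspace and never compute their coefficients. Gauge invariance removes the quadratic resonance. The gradient structure of the nonlinearity shows that all resonant cubic terms but one are conservative.

\medskip\noindent{\bf Outline of the paper:}\ \ Sections \ref{sec:not}--\ref{sec:FGR} contain the notation, the hypotheses and the linear estimates. The main theorem is stated in Section \ref{sec:main} and refined in Section \ref{sec:ref}. Section \ref{sec:eff} derives the effective equations, Section \ref{sec:NF} constructs the normal form, and Section \ref{sec:proof} proves the theorem. Two auxiliary estimates are proved in the Appendix. No result proved in \cite{GW} is used.

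\section{Notation}\label{sec:not}
\begin{itemize}
\item[(1)] $k=[d/2]+1$, $\jb x=(1+|x|^2)^{1/2}$ and $\|u\|_{H^{s,\nu}}=\|\jb x^\nu(1-\Delta)^{s/2}u\|_{L^2}$.
\item[(2)] We identify $\psi$ with $(\re\psi,\im\psi)$. Multiplication by $-i$ becomes $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $e^{i\theta}$ becomes $e^{-\theta J}$. For vector functions, $i$ and the bar refer to the complexification $\C^2$ of $\R^2$.
\item[(3)] $(u,v)=\int u\cdot v\,dx$ is bilinear, and $\jb{u,v}=(u,\bar v)$.
\item[(4)] A polynomial in $z\in\C^N$ and $\bar z$ has \emph{type} $(a,b)$ if it is homogeneous of degree $a$ in $z$ and of degree $b$ in $\bar z$. Subscripts $a,b$ denote the part of that type. $D_z$ is the real differential in $z$.
\item[(5)] Let $\Omega_j$, $j\in\mathbb Z^d$, be the unit cubes of the integer lattice. For $u\in H^k_{loc}$ and $1\le p\le\infty$, $\nr up$ is the $\ell^p$ norm of the sequence $\|u\|_{H^k(\Omega_j)}$.
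\end{itemize}

\begin{lemma}\label{X}
{\rm(i)} For $\nu>d/2$ we have $H^{k,\nu}\subset X_1\subset X_2=H^k\subset X_3\subset X_\infty\subset L^\infty\cap H^{k,-\nu}$.

{\rm(ii)} $\nr{uv}r\lesssim\nr up\nr vq$ when $1/r=1/p+1/q$. Composition with a smooth function maps bounded sets of real elements of $X_\infty$ to bounded sets of $X_\infty$.

{\rm(iii)} $\nr{e^{it\Delta}h}\infty\lesssim\jb t^{-3/2}\nr h1$ and $\nr{e^{it\Delta}h}3\lesssim\jb t^{-1/2}\nr h1$.
\end{lemma}
\begin{proof}
Since $k>d/2$, the space $H^k(\Omega_j)$ is an algebra, embeds in $L^\infty$, and is stable under smooth composition. With H\"older's inequality for sequences, this gives (i) and (ii).

For the first bound in (iii), use conservation of the $H^k$ norm when $|t|\le1$. When $|t|\ge1$, use the $L^1\to L^\infty$ bound $|t|^{-d/2}$ and the embeddings $X_1\subset W^{k,1}$, $W^{k,\infty}\subset X_\infty$. The second bound follows from $\nr u3^3\le\nr u2^2\nr u\infty$.
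\end{proof}

\section{Hamiltonian Structure and Solitons}\label{sec:ham}
Set $n(\psi)=-f(|\psi|^2)\psi$. Then \eqref{NLS} reads
\begin{equation}\label{NLSJ}
\D_t\psi=J\big(-\Delta\psi+V\psi+n(\psi)\big).
\end{equation}
The map $n:\R^2\to\R^2$ is a gradient and commutes with the rotations $e^{sJ}$.

\medskip\noindent{\bf Assumptions on $f$, $V$ and the solitons:}
\begin{itemize}
\item[{\bf(fA)}] $f$ is smooth and real valued, and $f(0)=0$.
\item[{\bf(VA)}] $V$ is smooth and real valued, and decays exponentially together with its derivatives.
\item[{\bf(Sol)}] On an open interval $\cI\subset(0,\infty)$ there is a smooth family $\lambda\mapsto\phi^\lambda$ of positive, exponentially decaying Schwartz solutions of \eqref{GS}, with $\D_\lambda\|\phi^\lambda\|_{L^2}^2>0$.
\end{itemize}
The family in \cite{GW} bifurcates from the ground state of $-\Delta+V$; we do not need it to be small. Since $H^k$ is an algebra, \eqref{NLS} is locally well posed in $H^k$, and a solution continues as long as its $H^k$ norm stays bounded \cite{Caz}. The growth condition (fB) of \cite{GW} will not be needed.

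We write $\phi=(\phi^\lambda,0)$, $B_2=\frac12n''(\phi)$ and $B_3=\frac16n'''(\phi)$, so that
\begin{equation}\label{taylor}
\cN(u):=n(\phi+u)-n(\phi)-n'(\phi)u=B_2(u,u)+B_3(u,u,u)+O(|u|^4).
\end{equation}
We extend $B_2$ and $B_3$ complex multilinearly. Because $n$ is a gradient, the forms $(B_2(u_1,u_2),u_3)$ and $(B_3(u_1,u_2,u_3),u_4)$ are symmetric in all their arguments, and they have real coefficients. Because $n'(0)=0$ and $n''(0)=0$, the coefficients of $n'(\phi)$ and $B_2$ are Schwartz functions.

\section{The Linearized Operator $L(\lambda)=JH(\lambda)$}\label{sec:lin}
Linearizing \eqref{NLSJ} in the frame that rotates with the soliton gives
\[
L=JH,\qquad H=-\Delta+V+\lambda+n'(\phi)=\operatorname{diag}(L_+,L_-).
\]
We often suppress the argument $\lambda$. From \eqref{GS} we get $LJ\phi=0$ and $L\,\D_\lambda\phi=-J\phi$.

\subsection{The spectrum of $L(\lambda)$}
The essential spectrum of $L$ is $\pm i[\lambda,\infty)$. For $\lambda\in\cI$ we assume:
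\begin{itemize}
\item[{\bf(SA)}] The only eigenvalues of $L$ are $0$ and $\pm iE(\lambda)$, with $\lambda/2<E(\lambda)<\lambda$. The generalized kernel is spanned by $J\phi$ and $\D_\lambda\phi$. The eigenvalues $\pm iE$ are semisimple of multiplicity $N$.
\item[{\bf(Thresh)}] $L$ has no resonance at the thresholds $\pm i\lambda$.
\end{itemize}
These are the spectral hypotheses of \cite{GW}. We have made explicit two conditions that underlie the propagator estimates in \cite[\S5.2]{GW}: that $2E>\lambda$, and that no eigenvalue lies in the essential spectrum.

The vector $(\xi,-i\eta)$ is an eigenvector for $-iE$ exactly when $L_+\xi=E\eta$ and $L_-\eta=E\xi$. This system is real. We have $L_-\ge0$, because $L_-\phi^\lambda=0$ and $\phi^\lambda>0$. Hence $\int\xi\eta'=E^{-1}\int\eta'L_-\eta$ is an inner product on the real solutions. The Gram--Schmidt procedure gives a basis
\[
\zeta_m=(\xi_m,-i\eta_m),\qquad L\zeta_m=-iE\zeta_m,\qquad\int\xi_l\eta_m=\delta_{lm},\qquad1\le l,m\le N,
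\]
with $\xi_m,\eta_m$ real. By elliptic regularity and the smoothness of Riesz projections, these are Schwartz functions, and they and $E$ depend smoothly on $\lambda$.

Let $P_d$ be the Riesz projection onto $\cD=\operatorname{span}\{J\phi,\D_\lambda\phi,\zeta_m,\bar\zeta_m\}$, and let $P_c=1-P_d$. Since $L^*J=-JL$, generalized eigenspaces are orthogonal for the form $(\cdot,J\cdot)$ unless their eigenvalues add up to zero, and
\begin{equation}\label{symp}
P_dh=0\quad\Longleftrightarrow\quad(h,Jy)=0\ \text{ for all }y\in\cD .
\end{equation}
As $(\zeta_l,J\bar\zeta_m)=2i\delta_{lm}$, the coefficients of $\zeta_m$ and of $\D_\lambda\phi$ in $P_dJh$ are, respectively,
\begin{equation}\label{coef}
-\tfrac i2\jb{h,\zeta_m}\qquad\text{and}\qquad-\frac{(h,J\phi)}{(\D_\lambda\phi,\phi)}.
\end{equation}

\subsection{Estimates on the propagator}
Fix $\lambda_0\in\cI$. We quote the following standard local decay estimate.

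\begin{theorem}\label{local}
Let $d\ge3$ and assume {\rm(fA), (VA), (Sol), (SA)} and {\rm(Thresh)}. If $\nu_0$ is large, then for $t\ge0$
\[
\|\jb x^{-\nu_0}e^{tL(\lambda_0)}P_ch\|_{L^2}\le C\jb t^{-3/2}\|\jb x^{\nu_0}h\|_{L^2}.
\]
\end{theorem}
This is a weak form of the dispersive estimates for matrix Schr\"odinger operators due to Cuccagna \cite{Cu01}; see also \cite{CPV}, \cite[\S2]{CuMi} and \cite{RSS}. It is one of the linear facts that \cite{GW} also takes from the literature.

To avoid carrying projections, we damp the discrete subspace. Put
\[
A_\lambda=LP_c-P_d=J(-\Delta+\lambda)+W_\lambda,\qquad W_\lambda=J\big(V+n'(\phi)\big)-(L+1)P_d,
\]
\[
S_\lambda(t)=e^{tA_\lambda}=e^{tL}P_c+e^{-t}P_d,\qquad U_\lambda(t)=e^{tJ(-\Delta+\lambda)} .
\]
For all $s,\nu\ge0$ the operator $W_\lambda:H^{s,-\nu}\to H^{s,\nu}$ is bounded and smooth in $\lambda$. In particular, so is $W_\lambda:X_\infty\to X_1$. The free flow $U_\lambda$ obeys the bounds of Lemma \ref{X}(iii).

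The next lemma handles a time-dependent frequency.

\begin{lemma}\label{phase}
Fix $\lambda\in\cI$. Let $b(t)$ be real and continuous, let $g(t)$ be continuous in $X_1$, and suppose that
\[
\D_tR=J\big(-\Delta+\lambda+b(t)\big)R+g,\qquad R(0)\in X_1 .
\]
Then
\begin{equation}\label{rep}
R(t)=h(t)+\int_0^tS_\lambda(t-s)\big[g-W_\lambda R+W_\lambda h\big](s)\,ds,
\end{equation}
where
\begin{equation}\label{hbound}
\nr{h(t)}\infty\lesssim\jb t^{-3/2}\nr{R(0)}1+\int_0^t\jb{t-s}^{-3/2}\min\Big\{1,\Big|\int_s^tb\,\Big|\Big\}\nr{g(s)}1\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y(t)=\int_0^tU_\lambda(t-s)g(s)\,ds$ and $h=R-Y$. Since $J$ commutes with $U_\lambda$,
\[
h(t)=e^{J\int_0^tb}\,U_\lambda(t)R(0)+\int_0^t\big(e^{J\int_s^tb}-1\big)U_\lambda(t-s)g(s)\,ds,
\]
which gives \eqref{hbound}. Also $Y(0)=0$ and $\D_tY=A_\lambda Y+g-W_\lambda(R-h)$, which gives \eqref{rep}.
\end{proof}

Theorem \ref{local} has the following consequence, proved in Appendix \ref{app:prop}.

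\begin{proposition}\label{prop}
There is a compact interval $\cI_0\subset\cI$, with $\lambda_0$ in its interior, such that
\begin{equation}\label{Sdecay}
\nr{S_\lambda(t)h}\infty\lesssim\jb t^{-3/2}\nr h1,\qquad t\ge0,\quad\lambda\in\cI_0 .
\end{equation}
For $\omega=0$ and $\omega=\pm2E(\lambda)$, the operator
\[
\cR_\lambda(\omega):=\int_0^\infty e^{i\omega\tau}S_\lambda(\tau)\,d\tau=-(A_\lambda+i\omega-0)^{-1}
\]
is continuous in $\lambda\in\cI_0$ as a map $H^{k,\nu_0}\to X_\infty$, and $C^1$ as a map $H^{k,\nu_0}\to H^{k,-\nu_0}$.
\end{proposition}

\section{The Fermi Golden Rule Matrix}\label{sec:FGR}
For $z\in\C^N$ let $v=z\cdot\zeta=\sum_mz_m\zeta_m$ and $b_m=B_2(v,\zeta_m)$. Define $N\times N$ matrices $Z$ and $\Gamma$, with entries of type $(1,1)$, by
\begin{equation}\label{Gamma}
Z_{ml}=-i\big\langle(L+2iE-0)^{-1}P_cJb_l,\ b_m\big\rangle,\qquad\Gamma(z,\bar z)=\tfrac18(Z+Z^*).
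\end{equation}
Our last hypothesis is the resonance condition:
\begin{itemize}
\item[{\bf(FGR)}] There is $c_0>0$, locally uniform in $\lambda\in\cI$, such that $s^*\Gamma(z,\bar z)s\ge c_0|s|^2|z|^2$ for all $s,z\in\C^N$.
\end{itemize}

\begin{remark}\label{quarter}
Expanding $n$ gives
\[
-B_2(p,q)=\Big(f'\phi^\lambda(3p_1q_1+p_2q_2)+2f''(\phi^\lambda)^3p_1q_1,\ \ f'\phi^\lambda(p_1q_2+p_2q_1)\Big),
\]
with $f',f''$ evaluated at $(\phi^\lambda)^2$. So the vectors $G_m$ of \cite[\S6]{GW} are $-Jb_m$, and $Z$ is exactly the matrix defined there. In \cite{GW} the damping matrix is written as $\frac12(Z+Z^*)$. Our extra factor $\frac14$ comes from squaring $\re v=\frac12(v+\bar v)$, and is omitted at the start of \cite[\S10]{GW}. It has no effect on (FGR).
\end{remark}

\section{Main Theorem}\label{sec:main}
\begin{theorem}\label{main}
Let $d\ge3$ and assume {\rm(fA), (VA), (Sol), (SA), (Thresh)} and {\rm(FGR)}. Fix $\lambda_0\in\cI$ and $\kappa\in(\frac12,1)$. There are $c,\epsilon_0>0$ such that, if
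\begin{equation}\label{data}
\inf_{\gamma\in\R}\nr{\psi_0-e^{i\gamma}\phi^{\lambda_0}}1\le\epsilon_0,
\end{equation}
then the solution of \eqref{NLS} with $\psi(0)=\psi_0$ exists in $H^k$ for all $t\ge0$ and has the form
\begin{equation}\label{decomp}
\psi(t)=e^{i\int_0^t\lambda(s)ds}e^{i\gamma(t)}\Big[\phi^\lambda+a_1\D_\lambda\phi^\lambda+ia_2\phi^\lambda+(\re\tilde z)\cdot\xi+i(\im\tilde z)\cdot\eta+R\Big].
\end{equation}
Here $\lambda(t)\in\cI$, $\gamma(t)\in\R$ and $z(t)\in\C^N$ are $C^1$ functions. The quantities $a_1,a_2\in\R$ and $\tilde z-z\in\C^N$ are polynomials in $z,\bar z$, with terms of degree two and three and coefficients depending on $\lambda$. As $t\to\infty$, $\lambda(t)\to\lambda_\infty\in\cI$ and $\gamma(t)\to\gamma_\infty\in\R$. Moreover:
\begin{itemize}
\item[(A)] $|z(t)|\le c(1+t)^{-1/2}$, and
\begin{equation}\label{zeq}
\dot z=-iE(\lambda)z-\Gamma(z,\bar z)z+\Lambda(z,\bar z)z+O\big((1+t)^{-1-\kappa}\big).
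\end{equation}
The matrix $\Gamma$ is given by \eqref{Gamma}; it is Hermitian, and positive definite for $z\ne0$. The matrix $\Lambda$ is skew-Hermitian, with entries of type $(1,1)$.
\item[(B)] $P_d(\lambda(t))R(t)=0$. Equivalently, $\im\int R\,\bar y=0$ for $y=i\phi^\lambda$, $\D_\lambda\phi^\lambda$, $\xi_m$, $i\eta_m$. Furthermore
\[
\nr{R(t)}\infty\le c(1+t)^{-1}.
\]
In particular, $\|R(t)\|_{L^\infty}$ and $\|\jb x^{-\nu}R(t)\|_{L^2}$ are $O((1+t)^{-1})$ for $\nu>d/2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
This is Theorem 7.1 of \cite{GW}, with a weaker hypothesis on the data. There one assumes that $\psi_0$ is within $c|z^{(0)}|\le\epsilon_0$ of $e^{i\gamma}(\phi^{\lambda_0}+\re z^{(0)}\cdot\xi+i\im z^{(0)}\cdot\eta)$ in $H^{k,\nu}$, with $\nu$ large. After shrinking $\epsilon_0$, this implies \eqref{data} by Lemma \ref{X}(i). A covering argument makes $c$ and $\epsilon_0$ uniform for $\lambda_0$ in a compact subset of $\cI$. Since the data have finite regularity, we read ``smooth'' in \cite{GW} as $C^1$.

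The error in \eqref{zeq} is printed in \cite{GW} as $O((1+t)^{-19/5})$. This is a misprint for $O((1+t)^{-19/10})$, and we do not claim the printed exponent. Indeed, the slowest term in the remainder bound of \cite[\S8]{GW} is a product of two factors, which are shown in \cite[\S11]{GW} to decay like $t^{-1/2}$ and $t^{-7/5}$. The introduction of \cite{GW} announces the exponent $\frac32+\delta$, and the later paper \cite{G15} has $\frac{12}5=\frac12+\frac{19}{10}$ in the equation for $|z|^2$. The exponent $\frac{19}{10}$ is the case $\kappa=\frac9{10}$ of our theorem, which allows any exponent below $2$.
\end{remark}

\section{Reformulation of the Main Theorem}\label{sec:ref}
To first order, the neutral modes contribute $u_1=\re(z\cdot\zeta)=(\re z\cdot\xi,\ \im z\cdot\eta)$. They force the radiation through
\[
F_2(\lambda,z)=P_cJ\cN_2,\qquad\cN_2=B_2(u_1,u_1).
\]
If $z$ had been rotating with the exact frequency $E$ since $t=-\infty$, the response would be
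\begin{equation}\label{R2}
R_2(\lambda,z)=\int_0^\infty S_\lambda(\tau)\,F_2(\lambda,e^{iE\tau}z)\,d\tau .
\end{equation}
This is the usual quadratic part of the radiation \cite{BP,SW99,GW}. By Proposition \ref{prop}, $R_2$ is a real quadratic polynomial in $z,\bar z$ with $\nr{R_2}\infty\lesssim|z|^2$. Its coefficients are continuous in $\lambda$ in $X_\infty$ and $C^1$ in $H^{k,-\nu_0}$. Its part of type $(2,0)$ is
\begin{equation}\label{R20}
R_{2,0}=-(L+2iE-0)^{-1}P_cJ\cN_{2,0}.
\end{equation}

The next proposition supplies the polynomials in \eqref{decomp}. It is proved in Section \ref{sec:NF}.

\begin{proposition}[Normal form]\label{NF}
There are real $\cD$-valued polynomials $Q_2,Q_3$ in $z,\bar z$, homogeneous of degrees $2$ and $3$, and a skew-Hermitian matrix $\Lambda$ with entries of type $(1,1)$, all $C^1$ in $\lambda\in\cI_0$, with the following property. Set
\[
Q=u_1+Q_2+Q_3,\qquad\cC=(-\Gamma+\Lambda)z,\qquad\cN_3=2B_2(u_1,Q_2+R_2)+B_3(u_1,u_1,u_1).
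\]
Then
\begin{equation}\label{homol}
D_zQ\,[-iEz+\cC]=LQ+P_dJ(\cN_2+\cN_3)+O(|z|^4)\qquad\text{in }\cD .
\end{equation}
\end{proposition}

We look for the solution in the form
\begin{equation}\label{ansatz}
\psi=e^{-\theta J}\big(\phi+Q(\lambda,z)+R\big),\qquad P_d(\lambda)R=0,\qquad\theta=\int_0^t\lambda+\gamma .
\end{equation}
Since $Q-u_1$ is a real element of $\cD$, this is exactly \eqref{decomp}. We put
\[
\tilde R=R-R_2(\lambda,z),\qquad\rho=\dot z+iEz-\cC,
\]
and, for a large parameter $T_0$,
\[
w(t)=\frac1{T_0+t},\qquad\sigma=\kappa+\frac12,\qquad\sigma'=1+\frac\kappa2 .
\]
Note that $1<\sigma<\sigma'<\frac32$.

\begin{theorem}\label{refined}
If $T_0$ is large enough and \eqref{data} holds with $\epsilon_0=T_0^{-3/2}$, then the solution is global and has the form \eqref{ansatz}. For all $t\ge0$,
\begin{equation}\label{boot}
|\lambda-\lambda_0|\le T_0^{-1/2},\qquad|z|^2\le w/c_0,\qquad\nr R3^3\le w^\sigma,\qquad\nr{\tilde R}\infty\le w^\sigma,
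\end{equation}
and
\begin{equation}\label{rates}
\nr R\infty\lesssim w,\qquad|\rho|+|\dot\lambda|+|\dot\gamma|\lesssim w^{1+\kappa}.
\end{equation}
\end{theorem}
Theorem \ref{main} follows at once. The bound on $\rho$ is \eqref{zeq}, the functions $\dot\lambda$ and $\dot\gamma$ are integrable, and the orthogonality conditions in (B) are \eqref{symp}.

\section{The Effective Equations for $z$, $\lambda$, $\gamma$ and $R$}\label{sec:eff}
Let $u=Q+R$. Substituting \eqref{ansatz} into \eqref{NLSJ} gives
\begin{equation}\label{ueq}
\D_tu=Lu+J\cN(u)+\dot\gamma J(\phi+u)-\dot\lambda\,\D_\lambda\phi .
\end{equation}
Differentiating the constraint $P_dR=0$ gives $P_d\D_tR=-\dot\lambda(\D_\lambda P_d)R$. We apply $P_d$ to \eqref{ueq} and subtract \eqref{homol}, obtaining
\begin{multline}\label{mod}
D_zQ[\rho]+\dot\lambda\big(\D_\lambda\phi+P_d\D_\lambda Q-(\D_\lambda P_d)R\big)-\dot\gamma\big(J\phi+P_dJu\big)\\
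=P_dJ\big(\cN(u)-\cN_2-\cN_3\big)+O(|z|^4).
\end{multline}
Applying $P_c$ instead, and using $LR=A_\lambda R$, we get
\begin{equation}\label{Req}
\D_tR=J(-\Delta+\lambda+\dot\gamma)R+g,\qquad g=W_\lambda R+F_2(\lambda,z)+F,
\end{equation}
where
\[
F=P_cJ\big(\cN(u)-\cN_2\big)+\dot\gamma\big(P_cJQ-P_dJR\big)-\dot\lambda\big(P_c\D_\lambda Q+(\D_\lambda P_d)R\big).
\]

Suppose that $\lambda\in\cI_0$ and that $|z|+\nr R\infty$ is small. As a linear function of $(\rho,\dot\lambda,\dot\gamma)$, the left side of \eqref{mod} is then a small perturbation of
\[
(\rho,\dot\lambda,\dot\gamma)\mapsto\re(\rho\cdot\zeta)+\dot\lambda\,\D_\lambda\phi-\dot\gamma J\phi,
\]
which is an isomorphism onto the real part of $\cD$. Up to sign, the same left side is the differential in $(z,\lambda,\theta)$ of the constraint $P_d(e^{\theta J}\psi-\phi-Q)=0$. So the implicit function theorem gives the decomposition \eqref{ansatz} at $t=0$, with
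\begin{equation}\label{init}
|\lambda(0)-\lambda_0|+|z(0)|+\nr{R(0)}1\lesssim\epsilon_0 .
\end{equation}
It also continues the decomposition as long as $\lambda$ stays inside $\cI_0$ and $|z|+\nr R\infty$ stays small. The parameters are $C^1$ in $t$, because $\psi$ is $C^1$ with values in $H^{k-2}$ and enters the constraint only through pairings with Schwartz functions.

\begin{lemma}\label{sources}
If $\lambda\in\cI_0$ and $|z|+\nr R\infty$ is small, then
\begin{align}
|\rho|+|\dot\lambda|+|\dot\gamma|&\lesssim|z|^4+|z|\nr{\tilde R}\infty+\nr{\tilde R}\infty^2,\label{modest}\\
\nr F1&\lesssim\big(|z|^2+\nr R\infty\big)\big(|z|+\nr R\infty\big)+\nr R3^3.\label{Fest}
\end{align}
\end{lemma}
\begin{proof}
We have $u-u_1=(Q_2+R_2)+(Q_3+\tilde R)$. By \eqref{taylor}, $\cN(u)-\cN_2-\cN_3$ equals
\[
2B_2(u_1,Q_3+\tilde R)+B_2(u-u_1,u-u_1)+\big[B_3(u,u,u)-B_3(u_1,u_1,u_1)\big]+O(|u|^4).
\]
Its $L^\infty$ norm is bounded by the right side of \eqref{modest}. Now \eqref{modest} follows from \eqref{mod}.

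Next, write
\[
\cN(u)-\cN_2=B_2(u-u_1,u+u_1)+\frac12\int_0^1(1-s)^2\,n'''(\phi+su)(u,u,u)\,ds .
\]
Since $B_2$ has Schwartz coefficients, the first term is bounded in $X_1$ by $C\nr{u-u_1}\infty\nr{u+u_1}\infty$. By Lemma \ref{X}(ii), the second is bounded in $X_1$ by $C\nr u3^3\lesssim|z|^3+\nr R3^3$. The remaining terms of $F$ are $O\big((|\dot\lambda|+|\dot\gamma|)(|z|+\nr R\infty)\big)$ in $X_1$, and $|\dot\lambda|+|\dot\gamma|\lesssim|z|^2+\nr R\infty$ by \eqref{modest}.
\end{proof}

\section{Proof of the Normal Form, Proposition \ref{NF}}\label{sec:NF}
Differentiation along $-iEz$ multiplies a polynomial of type $(a,b)$ by $-i(a-b)E$. The linear terms in \eqref{homol} therefore agree. Write $\cN_{a,b}$ for the parts of $\cN_2+\cN_3$. The terms of degree two and three agree if
\begin{align}
-\big(L+i(a-b)E\big)Q_{a,b}&=P_dJ\cN_{a,b}\qquad\text{for }(a,b)=(2,0),\ (1,1),\ (3,0),\label{h1}\\
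-(L+iE)Q_{2,1}&=P_dJ\cN_{2,1}-\tfrac12\,\cC\cdot\zeta,\label{h2}
\end{align}
and $Q_{b,a}=\overline{Q_{a,b}}$. These are linear equations in $\cD$, where $L$ has only the eigenvalues $0$ and $\pm iE$. We solve the quadratic ones first; they determine $\cN_3$. The types $(2,0)$ and $(3,0)$ have unique solutions. Two resonant types remain. Recall that $u_1=\frac12(v+\bar v)$ with $Lv=-iEv$.

\medskip\noindent{\bf Type $(1,1)$.}\ \ The operator $L$ maps $\operatorname{span}\{\D_\lambda\phi,\zeta_m,\bar\zeta_m\}$ bijectively onto $\operatorname{span}\{J\phi,\zeta_m,\bar\zeta_m\}$. Since $\cN_{1,1}=\frac12B_2(v,\bar v)$, by \eqref{coef} it suffices to show that $(B_2(v,\bar v),J\phi)=0$.

Gauge invariance gives $n'(\psi)J\psi=Jn(\psi)$. Differentiating at $\psi=\phi$ in the direction $v$, we find
\[
2B_2(v,J\phi)=Jn'(\phi)v-n'(\phi)Jv=(JH-HJ)v .
\]
By the symmetry of $B_2$,
\[
2(B_2(v,\bar v),J\phi)=\big((JH-HJ)v,\bar v\big)=(Lv,\bar v)+(v,L\bar v)=(-iE+iE)(v,\bar v)=0 .
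\]
So \eqref{h1} has a unique solution $Q_{1,1}$ in $\operatorname{span}\{\D_\lambda\phi,\zeta_m,\bar\zeta_m\}$, and it is real.

\medskip\noindent{\bf Type $(2,1)$.}\ \ The operator $L+iE$ is invertible on the elements of $\cD$ with no $\zeta_m$ components. By \eqref{coef}, we can solve \eqref{h2} there if we choose
\[
\cC_m=-i\jb{\cN_{2,1},\zeta_m}.
\]
It remains to show that this $\cC$ has the form $(-\Gamma+\Lambda)z$.

Write $u_{a,b}=Q_{a,b}+R_{a,b}$ for $a+b=2$. Then
\[
\cN_{2,1}=B_2(\bar v,u_{2,0})+B_2(v,u_{1,1})+\tfrac38B_3(v,v,\bar v).
\]
By the symmetry of $B_2$ and $B_3$,
\[
\jb{\cN_{2,1},\zeta_m}=\jb{u_{2,0},b_m}+\sum_lM'_{ml}z_l,\qquad
M'_{ml}=\big(B_2(\zeta_l,\bar\zeta_m),u_{1,1}\big)+\tfrac38\big(B_3(\zeta_l,\bar\zeta_m,v),\bar v\big).
\]
The matrix $M'$ is Hermitian, because $u_{1,1}$ is real and the forms are real and symmetric.

Since $\cN_{2,0}=\frac14\sum_lz_lb_l$, equations \eqref{h1}, \eqref{R20} and \eqref{Gamma} give
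\[
\jb{u_{2,0},b_m}=-\tfrac14\sum_l\big(M''_{ml}+iZ_{ml}\big)z_l,\qquad M''_{ml}=\jb{y_l,b_m},\qquad y_l=(L+2iE)^{-1}P_dJb_l\in\cD .
\]
The matrix $M''$ is also Hermitian. Indeed, by \eqref{symp},
\[
\jb{y_l,b_m}=\jb{Jy_l,P_dJb_m}=\jb{Jy_l,(JH+2iE)y_m}=\jb{(H-2iEJ)y_l,y_m},
\]
and $H-2iEJ$ is self-adjoint. Therefore $\cC=-\frac14Zz-i(M'-\frac14M'')z=(-\Gamma+\Lambda)z$, where
\[
\Lambda=-\tfrac18(Z-Z^*)-i\big(M'-\tfrac14M''\big)
\]
is skew-Hermitian with entries of type $(1,1)$. All coefficients are $C^1$ in $\lambda$ by Proposition \ref{prop}, because the resolvent enters only through pairings with Schwartz functions.\qed

\section{Proof of the Main Theorem}\label{sec:proof}
We prove Theorem \ref{refined}. Throughout this section, implied constants are independent of $T_0$ and of time.

\subsection{Estimation strategy}
By \eqref{init}, the four inequalities \eqref{boot} are strict at $t=0$ when $T_0$ is large. We assume that they hold on an interval $[0,t_*]$ and show that they remain strict there. We use the following bounds, proved in Appendix \ref{app:conv}.

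\begin{lemma}\label{conv}
Let $T_0\ge2$, $\delta\ge0$, $0\le\beta\le1$ and $1\le a\le\frac32$. Then
\begin{align}
\int_0^t\jb{t-s}^{-3/2}w(s)^a\,ds&\lesssim w(t)^a\qquad\text{if }a>1,\label{c1}\\
\int_0^t\jb{t-s}^{-1/2}w(s)\,ds&\lesssim w(t)^{1/2}\log(T_0+t),\label{c2}\\
\int_0^t\jb{t-s}^{-3/2}\min\{1,\delta(t-s)w(s)^\beta\}\,w(s)^a\,ds&\lesssim\delta^{1/2}w(t)^{a+\beta/2}+w(t)^{3/2}\int_0^tw^a .\label{c3}
\end{align}
\end{lemma}
Since $\sigma'=1+\frac\kappa2<\frac32$, the case $\delta=a=1$, $\beta=\kappa$ of \eqref{c3} gives
\begin{equation}\label{c4}
\int_0^t\jb{t-s}^{-3/2}\min\{1,(t-s)w(s)^\kappa\}\,w(s)\,ds\lesssim w(t)^{\sigma'}.
\end{equation}

On $[0,t_*]$ we have $\nr R\infty\lesssim|z|^2+\nr{\tilde R}\infty\lesssim w$. Lemma \ref{sources} then gives \eqref{rates}, and also
\begin{equation}\label{gest}
\nr F1\lesssim w^{3/2}+\nr R3^3,\qquad\nr g1\lesssim w .
\end{equation}

\subsection{Estimates for $\lambda$ and $z$}
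Integrating \eqref{rates} gives
\begin{equation}\label{drift}
|\lambda(s)-\lambda(t)|\lesssim w(s)^\kappa,\qquad0\le s\le t\le t_* .
\end{equation}
With \eqref{init}, this yields $|\lambda-\lambda_0|\lesssim T_0^{-\kappa}$. Hence $|\lambda-\lambda_0|<T_0^{-1/2}$ for large $T_0$.

Since $\Lambda$ is skew-Hermitian, (FGR) and \eqref{rates} give
\[
\frac d{dt}|z|^2=-2z^*\Gamma z+2\re(z^*\rho)\le-2c_0|z|^4+Cw^{3/2+\kappa}.
\]
Suppose there were a first time at which $|z|^2=w/c_0$. As $\dot w=-w^2$ and $\kappa>\frac12$, at that time
\[
\frac d{dt}\Big(|z|^2-\frac w{c_0}\Big)\le-\frac{w^2}{c_0}+Cw^{3/2+\kappa}<0
\]
for large $T_0$, which is impossible. So $|z|^2<w/c_0$ on $[0,t_*]$.

\subsection{Estimate for $\nr R3$}
The propagator of \eqref{Req} is the free one times a rotation. By Lemma \ref{X}(iii), \eqref{gest} and \eqref{c2},
\[
\nr{R(t)}3\lesssim\jb t^{-1/2}T_0^{-3/2}+\int_0^t\jb{t-s}^{-1/2}w(s)\,ds\lesssim w(t)^{1/2}\log(T_0+t).
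\]
Hence, using \eqref{gest} again,
\begin{equation}\label{R3}
\nr R3^3+\nr F1\lesssim w^{\sigma'} .
\end{equation}

\subsection{Estimate for $\nr{\tilde R}\infty$}
Fix $t_1\le t_*$, and write $\lambda_1=\lambda(t_1)$ and $E_1=E(\lambda_1)$.

\medskip\noindent{\bf Freezing the soliton.}\ \ We apply Lemma \ref{phase} to \eqref{Req} on $[0,t_1]$, with the fixed frequency $\lambda_1$ and with $b=\lambda-\lambda_1+\dot\gamma$. By \eqref{rates} and \eqref{drift}, $|b|\lesssim w^\kappa$. Thus $|\int_s^tb|\lesssim(t-s)w(s)^\kappa$. From \eqref{hbound}, \eqref{gest}, \eqref{c4} and $\jb t^{-3/2}T_0^{-3/2}\lesssim w(t)^{3/2}$ we obtain
\[
\nr{h(t)}\infty\lesssim w(t)^{\sigma'},\qquad0\le t\le t_1 .
\]
Moreover,
\[
g-W_{\lambda_1}R-F_2(\lambda_1,z)=(W_\lambda-W_{\lambda_1})R+\big[F_2(\lambda,z)-F_2(\lambda_1,z)\big]+F .
\]
By \eqref{drift} and \eqref{R3}, the right side is $O(w^{1+\kappa}+w^{\sigma'})=O(w^{\sigma'})$ in $X_1$. We insert these bounds into \eqref{rep} and use \eqref{Sdecay} and \eqref{c1}. The result is
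\begin{equation}\label{memory}
R(t_1)=\int_0^{t_1}S_{\lambda_1}(t_1-s)\,F_2(\lambda_1,z(s))\,ds+O\big(w(t_1)^{\sigma'}\big)\qquad\text{in }X_\infty .
\end{equation}

\medskip\noindent{\bf Freezing the neutral modes.}\ \ For $s\le t_1$,
\[
\Big|\frac d{ds}\big(e^{iE_1s}z\big)\Big|=\big|i(E_1-E(\lambda))z+\cC+\rho\big|\lesssim w^{\kappa+1/2}.
\]
Together with $|z|\lesssim w^{1/2}$, this gives
\begin{equation}\label{slow}
\big|z(s)-e^{iE_1(t_1-s)}z(t_1)\big|\lesssim w(s)^{1/2}\min\{1,(t_1-s)w(s)^\kappa\}.
\end{equation}
Now $F_2$ is quadratic in $z$. So by \eqref{Sdecay} and \eqref{c4}, replacing $z(s)$ by $e^{iE_1(t_1-s)}z(t_1)$ in \eqref{memory} costs $O(w(t_1)^{\sigma'})$. After this replacement, the integral is the part $0\le\tau\le t_1$ of the integral \eqref{R2} that defines $R_2(\lambda_1,z(t_1))$. Therefore
\[
\nr{\tilde R(t_1)}\infty\lesssim w(t_1)^{\sigma'}+\jb{t_1}^{-1/2}|z(t_1)|^2 .
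\]
If $t_1\ge T_0$, the last term is $O(w(t_1)^{3/2})$. If $t_1\le T_0$, we use \eqref{init}, \eqref{slow} at $s=0$, and $\min\{1,x\}^2\le x^{1/2}$ to get
\[
|z(t_1)|^2\lesssim T_0^{-3}+T_0^{-1}\big(t_1T_0^{-\kappa}\big)^{1/2}.
\]
The last term is then $O(T_0^{-\sigma'})=O(w(t_1)^{\sigma'})$. In both cases,
\begin{equation}\label{Rt}
\nr{\tilde R(t_1)}\infty\lesssim w(t_1)^{\sigma'} .
\end{equation}

\subsection{Closing the estimates}
We have $w^{\sigma'}\le T_0^{\sigma-\sigma'}w^\sigma$ and $\sigma<\sigma'$. So for large $T_0$, \eqref{R3} and \eqref{Rt} make the last two inequalities of \eqref{boot} strict. All four are therefore strict on $[0,t_*]$, and all four quantities are continuous in time.

By \eqref{Req} and \eqref{gest}, $\|R(t)\|_{H^k}\lesssim T_0^{-3/2}+\int_0^tw$, which is bounded on bounded intervals. The derivatives of $\lambda,\gamma,z$ are bounded by \eqref{rates}. Hence neither the solution nor the decomposition \eqref{ansatz} can break down while \eqref{boot} holds. It follows that \eqref{boot} and \eqref{rates} hold for all $t\ge0$. This proves Theorem \ref{refined}, and with it Theorem \ref{main}.\qed

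\section{Summary and Discussion}
We have derived the relaxation theorem of Gang and Weinstein from local decay at one soliton. The analysis rests on the elementary integral \eqref{sqrt}, and the algebra on two symmetries of the nonlinearity. The multiplicity $N$ enters only through the size of the matrices in Section \ref{sec:NF}. The dimension enters only through $k>d/2$ and the decay rate $t^{-3/2}$.

As in \cite{GW}, the spectral conditions and (FGR) remain hypotheses. The argument uses $2E>\lambda$. If the first resonance occurred at a higher order, $z$ would decay more slowly and more terms of the memory integral \eqref{memory} would be needed. We have not treated that case.

\section{Appendix}
\subsection{Time convolutions: proof of Lemma \ref{conv}}\label{app:conv}
Split $[0,t]$ according to whether $w(s)\le2w(t)$ or not.

On the first part, replace $w(s)$ by $2w(t)$ and integrate in $t-s$, using \eqref{sqrt} in the case of \eqref{c3}. The three integrals are bounded by constant multiples of $w(t)^a$, $w(t)t^{1/2}$ and $\delta^{1/2}w(t)^{a+\beta/2}$, respectively.

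On the second part, $t-s>(T_0+t)/2$, so $\jb{t-s}^{-1}\le2w(t)$. This part contributes $O(w(t)^{3/2}\int_0^tw^a)$ to \eqref{c1} and \eqref{c3}, and $O(w(t)^{1/2}\int_0^tw)$ to \eqref{c2}. Finally, $\int_0^tw\le\log(T_0+t)$, and $\int_0^tw^a\lesssim T_0^{1-a}$ for $a>1$.\qed

\subsection{The propagator: proof of Proposition \ref{prop}}\label{app:prop}
We take $\nu_0>d/2$ large.

\medskip\noindent{\bf The case $\lambda=\lambda_0$.}\ \ We drop the subscript $\lambda_0$. By Theorem \ref{local}, $S(t):H^{s,\nu_0}\to H^{s,-\nu_0}$ has norm $O(\jb t^{-3/2})$ for $s=0$. The same holds for $s=2k$. Indeed, $S(t)$ commutes with $A$, and by ellipticity $\|u\|_{H^{2k,\pm\nu_0}}$ is equivalent to $\sum_{j\le k}\|A^ju\|_{H^{0,\pm\nu_0}}$. Interpolation gives the bound for $s=k$.

We now apply Duhamel's formula twice, a device of Ginibre (see \cite{RSS}). With $*$ denoting convolution in time,
\[
S=U+U*WU+U*(WSW)*U .
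\]
Here $U(t):X_1\to X_\infty$ and $WS(t)W:X_\infty\to X_1$ both have norm $O(\jb t^{-3/2})$. This bound is preserved under convolution, so \eqref{Sdecay} holds at $\lambda_0$.

\medskip\noindent{\bf Nearby $\lambda$.}\ \ Let $R(t)=S_\lambda(t)R_0$ with $R_0\in X_1$. Then $R$ satisfies the equation of Lemma \ref{phase} with the fixed frequency $\lambda_0$, the constant $b=\lambda-\lambda_0$, and $g=W_\lambda R$. Let $m=\sup_{[0,t_1]}w^{-3/2}\nr R\infty$, which is finite for each $t_1$. On $[0,t_1]$,
\[
\nr g1\lesssim mw^{3/2},\qquad\nr{g-W_{\lambda_0}R}1\lesssim|b|\,mw^{3/2}.
\]
By \eqref{hbound}, and by \eqref{c3} with $\delta=|b|$, $\beta=0$ and $a=\frac32$,
\[
\nr h\infty\lesssim\Big(T_0^{3/2}\nr{R_0}1+\big(|b|^{1/2}+T_0^{-1/2}\big)m\Big)w^{3/2}.
\]
Then \eqref{rep} and \eqref{c1} give, for $|b|\le1$,
\[
m\lesssim T_0^{3/2}\nr{R_0}1+\big(|b|^{1/2}+T_0^{-1/2}\big)m .
\]
Fix $T_0$ large, for this argument only, and take $|b|$ small. The last term is absorbed, and \eqref{Sdecay} follows uniformly for $\lambda$ near $\lambda_0$.

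\medskip\noindent{\bf Dependence of $\cR_\lambda(\omega)$ on $\lambda$.}\ \ Let $\cR^0=\int_0^\infty e^{i\omega\tau}U_\lambda(\tau)\,d\tau$. By dominated convergence, $\cR^0$ is continuous in $\lambda$ as a map $X_1\to X_\infty$.

On the eigenspaces $J=\mp i$, it equals $\mp i(-\Delta+\lambda\mp\omega\mp i0)^{-1}$. Here $\lambda\mp\omega\ne0$, because $2E>\lambda>0$. By the limiting absorption principle \cite{Agmon,JMP}, $(-\Delta-\mu\pm i0)^{-1}$ is $C^1$ in $\mu\in\R\setminus\{0\}$ as a map $H^{0,\nu_0}\to H^{0,-\nu_0}$ when $\nu_0$ is large. It commutes with derivatives, so $\cR^0$ is $C^1$ in $\lambda$ as a map $H^{k,\nu_0}\to H^{k,-\nu_0}$.

Integrating the identities $S=U+U*WS=U+S*WU$ against $e^{i\omega\tau}$ gives
\[
\cR=\cR^0+\cR^0W\cR=\cR^0+\cR W\cR^0 .
\]
So $1-W\cR^0$ is invertible on $H^{k,\nu_0}$, with inverse $1+W\cR$, and $\cR=\cR^0(1-W\cR^0)^{-1}$. Both regularity statements follow from this formula.\qed

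\begin{thebibliography}{99}
\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975), 151--218.
\bibitem{Be} M. Beceanu, New estimates for a time-dependent Schr\"odinger equation, \emph{Duke Math. J.} 159 (2011), 417--477.
\bibitem{BP} V. S. Buslaev and G. S. Perelman, On the stability of solitary waves for nonlinear Schr\"odinger equations, \emph{Amer. Math. Soc. Transl. Ser. 2} 164 (1995), 75--98.
\bibitem{BS} V. S. Buslaev and C. Sulem, On asymptotic stability of solitary waves for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 419--475.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CN} E. Cordero and F. Nicola, Strichartz estimates in Wiener amalgam spaces for the Schr\"odinger equation, \emph{Math. Nachr.} 281 (2008), 25--41.
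\bibitem{Cu01} S. Cuccagna, Stabilization of solutions to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 54 (2001), 1110--1145; erratum, 58 (2005), 147.
\bibitem{Cu11} S. Cuccagna, The Hamiltonian structure of the nonlinear Schr\"odinger equation and the asymptotic stability of its ground states, \emph{Comm. Math. Phys.} 305 (2011), 279--331.
\bibitem{CM} S. Cuccagna and M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schr\"odinger equations via refined profile method, arXiv:2111.02681.
\bibitem{CuMi} S. Cuccagna and T. Mizumachi, On asymptotic stability in energy space of ground states for nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 284 (2008), 51--77; arXiv:0711.4195.
\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, Spectra of positive and negative energies in the linearized NLS problem, \emph{Comm. Pure Appl. Math.} 58 (2005), 1--29.
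\bibitem{Davies} E. B. Davies, Markovian master equations, \emph{Comm. Math. Phys.} 39 (1974), 91--110.
\bibitem{G15} Z. Gang, A resonance problem in relaxation of ground states of nonlinear Schr\"odinger equations, arXiv:1505.01107.
\bibitem{GW} Z. Gang and M. I. Weinstein, Dynamics of nonlinear Schr\"odinger/Gross--Pitaevskii equations: mass transfer in systems with solitons and degenerate neutral modes, \emph{Anal. PDE} 1 (2008), 267--322. Our references are to the arXiv version of November 2008.
\bibitem{GW11} Z. Gang and M. I. Weinstein, Equipartition of mass in nonlinear Schr\"odinger/Gross--Pitaevskii equations, arXiv:1011.2192.
\bibitem{GV} J. Ginibre and G. Velo, Time decay of finite energy solutions of the nonlinear Klein--Gordon and Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 43 (1985), 399--442.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987), 160--197.
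\bibitem{JMP} A. Jensen, E. Mourre and P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 41 (1984), 207--225.
\bibitem{RSS} I. Rodnianski, W. Schlag and A. Soffer, Dispersive analysis of charge transfer models, \emph{Comm. Pure Appl. Math.} 58 (2005), 149--216.
\bibitem{Sigal} I. M. Sigal, Nonlinear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions, \emph{Comm. Math. Phys.} 153 (1993), 297--320.
\bibitem{SW90} A. Soffer and M. I. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, \emph{Comm. Math. Phys.} 133 (1990), 119--146.
\bibitem{SW99} A. Soffer and M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136 (1999), 9--74.
\bibitem{TY} T.-P. Tsai and H.-T. Yau, Asymptotic dynamics of nonlinear Schr\"odinger equations: resonance-dominated and dispersion-dominated solutions, \emph{Comm. Pure Appl. Math.} 55 (2002), 153--216.
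\bibitem{Wei86} M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, \emph{Comm. Pure Appl. Math.} 39 (1986), 51--67.
\end{thebibliography}
\end{document}
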